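# Selfcoincidences beyond the stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koschorke proved that for $m<2n-2$ a map $f:M^m\to N^n$ can be pushed off itself as soon as its normal bordism invariant $\omega(f)$ vanishes. We determine, for every target manifold $N$, the exact set of dimensions $m$ in which this is true. Assume $N$ is closed, $n\ge3$ and $\chi(N)\neq0$. If $n=4$ or $8$, or if $N$ is a simply connected mod 2 homology sphere, the range grows by one dimension, and by two for orientation true maps. For every other such target the criterion fails when $m=2n-2$. The counterexamples are obtained by surgery on Kervaire's plumbing.

## I. Introduction

All manifolds are smooth. We consider maps $f:M\to N$, where $M$ is a closed connected $m$-manifold and $N$ is a connected $n$-manifold without boundary, $n\geq1$. The map $f$ is *loose* if it is homotopic to a map which nowhere agrees with $f$. It is *loose by small deformation* if that map can be taken arbitrarily close to $f$; equivalently, $f^*TN$ has a nowhere zero section ([DG], 2.13). It is *orientation true* if $w_1(M)=f^*w_1(N)$.

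In [Ko 1] Koschorke defined an obstruction
$$\omega(f)\in\Omega_{m-n}(M;f^*TN-TM)$$
which vanishes for loose maps. His selfcoincidence theorem says that, for $m<2n-2$,
$$f\text{ is loose}\iff\omega(f)=0,\tag{$*$}$$
and that a small deformation then suffices.

**Problem.** *Given $N$, find all $m$ such that $(*)$ holds for all maps from closed $m$-manifolds to $N$.*

Some targets impose no restriction on $m$. If $N$ is open or $\chi(N)=0$, a nowhere zero vector field makes every map loose. If $n=2$ and $\omega(f)=0$, then the twisted Euler class of $f^*TN$ vanishes, and this is the only obstruction to a nowhere zero section. Our main result settles all other cases.

**Range theorem.** *Let $N$ be closed, with $n\ge3$ and $\chi(N)\ne0$. Then $(*)$ holds for all maps (resp. all orientation true maps) from closed connected $m$-manifolds to $N$ if and only if $m$ satisfies the following bound.*

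| target | all maps | orientation true maps |
|---|---|---|
| $n=4$ or $8$ | $m\le 2n-2$ | $m\le 2n-1$ |
| $N$ a simply connected $\mathbb Z_2$-homology sphere | $m\le 2n-2$ | $m\le 2n-1$ |
| every other $N$ | $m\le 2n-3$ | $m\le 2n-3$ |

*If "loose" is replaced by "loose by small deformation", the same statement holds with the second row deleted.*

**Corollary 1.** *The equivalence $(*)$ holds for all $f:M^m\to N^n$ precisely when $n$ is odd, or $n=2$, or $m<2n-2$, or $(m,n)=(6,4)$ or $(14,8)$. For orientable $M$ and $N$ exactly two more pairs occur, $(7,4)$ and $(15,8)$.*

**Corollary 2.** *For every even $n\ne2,4,8$ there is a map from a closed $(2n-2)$-manifold to $S^n$ which is loose, but not by small deformation.*

By [Ko 1] no smaller dimension is possible in Corollary 2.

The closest earlier results concern maps defined on spheres. Gonçalves and Randall [GR] discovered that the Kervaire invariant is relevant to selfcoincidences. Koschorke and Randall ([KR], 1.13 and 1.16) showed that $(*)$ fails for some map $S^{2n-2}\to\mathbb RP^n$ when $n=16,32,64$, possibly when $n=128$, and for no other $n$. They also showed that it fails for some map $S^{2n-1}\to\mathbb RP^n$ when $n\equiv2\ (4)$, $n\ge6$. Spheres cannot detect the range in general. For instance, every map $S^m\to N$, $m\geq2$, is loose if $\pi_1(N)$ has a nontrivial proper subgroup [Ko 2]. The question of what happens for general domains when $m\ge2n-2$ is raised in [Ko 3], where a secondary Nielsen number is outlined.

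Our examples with $m=2n-2$ exist for all even $n\neq2,4,8$ and for every target in the last row. This includes complex projective spaces, products of even-dimensional spheres and hyperbolic manifolds of these dimensions. For $n\ge10$ the domain is stably parallelizable. No smooth framed manifold of Kervaire invariant one is needed for these examples. We do not give a formula for the further obstruction of an individual map outside the range.

In § 1 we translate the problem into fibrewise homotopy theory, following Crabb [C]. The positive assertions are proved in § 2. For $m=2n-2$ they are short, and for spherical domains with $n=4,8$ or $N=S^n$ this case is contained in [Ko 2] and [KR]. In § 3 we replace an arbitrary target by a framed manifold. The main construction is in § 4; it uses Kervaire's plumbing [Ke] and the quadratic form of Browder [B 1] and Brown [Br]. The counterexamples are derived in § 5. An auxiliary manifold is built in the appendix.

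## § 1. Four fibrations

From now on $N$ is closed, $\chi(N)\neq0$ and $n\ge3$. Thus $n$ is even, and
$$k:=n-1\ge3$$
is odd. Write $QX=\Omega^\infty\Sigma^\infty X$, and let $w\in\pi_{2k-1}(S^k)$ be the Whitehead square. We use the following classical facts (see [T] and [A]).

**(1.1)** The pairs $(\Omega S^n,S^k)$ and $(QS^k,S^k)$ are $(2k-1)$-connected. Their groups $\pi_{2k}$ are $\mathbb Z$ and $\mathbb Z_2$, and in both cases a generator has boundary $w$. We have $2w=0$, and $w=0$ if and only if $k=3$ or $7$. The groups $H_j(QS^k,S^k)$ are finite 2-groups for $j\le2k+1$. The pair $(QS^k,\Omega S^n)$ is $2k$-connected, with $\pi_{2k+1}\cong\mathbb Z$.

**(1.2)** The stable stem $\pi_k^S$ contains elements of odd Hopf invariant only if $k=3$ or $7$. In these two cases the order of such an element is divisible by 8, the map $\pi_{2k}(S^k)\to\pi_k^S$ is injective, and $2\pi^S_{2k}=0$.

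Given $f:M\to N$, put $\xi=f^*TN$. Let $S^\xi$ be the fibrewise one-point compactification of the open disc bundle $\mathring D(\xi)$. For a suitable metric, the exponential map and the collapse give maps
$$\mathring D(\xi)\hookrightarrow M\times N\longrightarrow S^\xi\tag{1.3}$$
of fibre bundles over $M$. Each bundle has a section $0$, which in the middle is the graph of $f$. For each of them form the space of paths in the fibres which start on this section and end off it. Up to fibre homotopy equivalence we get the first three terms of
$$S(\xi)\longrightarrow F(f)\longrightarrow E(\xi)\longrightarrow Q(\xi).\tag{1.4}$$
Here $S(\xi)$ is the sphere bundle, and $F(f)$ has a section if and only if $f$ is loose. The fibre of $E(\xi)$ at $x$ consists of the paths from $0$ to $\infty$ in $S^{\xi_x}$. The fibre of $Q(\xi)$ consists of such paths in $Q(S^{\xi_x})$. On fibres, $S(\xi)\to E(\xi)\to Q(\xi)$ is $S^k\subset\Omega S^n\subset QS^k$. These three fibrations depend only on the fibre homotopy type of $S(\xi)$.

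By definition, $Q(\xi)$ has a section if and only if the stable cohomotopy Euler class of $\xi$ vanishes. This class is Poincaré dual to $\omega(f)$ ([Ko 1], 2.2, and [C]). The Euler class of $TS^n$ is $2\in\pi_S^n(S^n)$. Hence:

**(1.5)** $\omega(f)=0$ if and only if $Q(f^*TN)$ has a section. For any map $q:X\to S^n$, the fibration $Q(q^*TS^n)$ has a section if and only if $2q$ is stably nullhomotopic.

For oriented $\xi$ let
$$u\in H^{2k}(E(\xi);\mathbb Z)$$
be the primary obstruction to deforming $E(\xi)$ into $S(\xi)$. It is natural and vanishes on $S(\xi)$.

**Lemma 1.6.** *Let $M^{2k}$ and $\xi$ be oriented, let $s$ be a section of $E(\xi)$, and put $j=\langle s^*u,[M]\rangle$. If $j=0$, then $s$ can be deformed into $S(\xi)$. If $j$ is even, then $S(\xi)$ has a section.*

*Proof.* By 1.1 we can deform $s$ into $S(\xi)$ outside an open ball. On the ball it represents $\pm j\in\pi_{2k}(\Omega S^n,S^k)$. On the boundary sphere it therefore represents $jw$. ∎

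## § 2. Extending the range

**Proposition 2.1.** *Let $n=4$ or $8$ and $\omega(f)=0$. If $m=2n-2$, or if $m=2n-1$ and $f$ is orientation true, then $f$ is loose by small deformation.*

*Proof.* Choose a section $s$ of $Q(\xi)$ which lies in $S(\xi)$ over the $(2k-1)$-skeleton of $M$. The obstruction to deforming it into $S(\xi)$ over the $2k$-skeleton is a class $o(s)\in H^{2k}(M;\mathbb Z_2)$.

The groups $\pi_{2k}$ of the fibres of $Q(\xi)$ form the local system $\pi_k^S\otimes\widetilde{\mathbb Z}_\xi$, twisted by $w_1(\xi)$. If we alter $s$ on the $2k$-cells by a cocycle with these coefficients, it still extends over $M$. The class $o(s)$ changes by the image of the cocycle under
$$H^{2k}(M;\pi_k^S\otimes\widetilde{\mathbb Z}_\xi)\longrightarrow H^{2k}(M;\mathbb Z_2).$$
The coefficient map is onto because $w=0$. So the displayed map is onto if $m=2k$. If $m=2k+1$ and $f$ is orientation true, Poincaré duality identifies it with $H_1(M)\otimes\pi_k^S\to H_1(M)\otimes\mathbb Z_2$, which is also onto.

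We may therefore assume that $s$ lies in $S(\xi)$ over the $2k$-skeleton. On the boundary of a $(2k+1)$-cell it gives a stably trivial element of $\pi_{2k}(S^k)$. This element is zero by 1.2. ∎

**Proposition 2.2.** *Let $N$ be a simply connected $\mathbb Z_2$-homology sphere and $\omega(f)=0$. If $m=2n-2$, or if $m=2n-1$ and $M$ is orientable, then $f$ is loose.*

*Proof.* Let $S\to F\to E\to Q$ be the total spaces in 1.4 for the identity map of $N$. They are simply connected, and we treat maps between them as inclusions. The map $f$ has a lift $s:M\to Q$, and we need a lift to $F$.

On the homotopy groups of the fibres, $F\to E$ induces
$$\pi_{j+1}(N,N-\mathrm{pt})\to\pi_{j+1}(S^n,S^n-\mathrm{pt}).$$
By the hypothesis on $N$ and Serre's theory, this is an isomorphism modulo finite groups of odd order.

Take the Moore–Postnikov factorization $S\to F'\to F$ in which $(F',S)$ is $(2k-1)$-connected and $\pi_j(F',S)\cong\pi_j(F,S)$ for $j\ge2k$. Since $(E,S)$ is also $(2k-1)$-connected, all groups $\pi_j(E,F')$ are finite of odd order.

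For $j\le2k$ the group $\pi_j(Q,F')$ is a quotient both of $\pi_j(E,F')$ and of the 2-group $\pi_j(Q,S)$. So it vanishes. The next group $G=\pi_{2k+1}(Q,F')$ has no 2-torsion, by the exact sequence
$$\pi_{2k+1}(E,F')\to G\to\pi_{2k+1}(Q,E)\cong\mathbb Z .$$

For $m\le2k+1$ the only obstruction to deforming $s$ into $F'$ is $s^*\theta$, where $\theta\in H^{2k+1}(Q;G)$ is the primary obstruction. The class $\theta$ vanishes on $S$, so it comes from $H^{2k+1}(Q,S;G)$. By 1.1 its order is therefore a power of 2. But $H^{2k+1}(M;G)$ is $0$ or $G$ under our hypotheses. Hence $s^*\theta=0$. ∎

Together with Koschorke's theorem for $m<2n-2$, these propositions give the "if" part of the range theorem.

## § 3. Framed models of the target

"Framed" will mean stably framed. A *model* of $N$ is a triple $(K,g,c)$, where $K$ is a closed connected framed $n$-manifold and $g:K\to N$, $c:K\to S^n$ are maps such that

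1. $c$ has nonzero degree, and
2. $S(g^*TN)$ is fibre homotopy equivalent to $S(c^*TS^n)$.

**Lemma 3.1.** *Let finitely many cohomology classes of $N$ of degrees $\ge2$ be given, with coefficients in local systems of $\mathbb Z_2$-vector spaces. Then $N$ has a model such that $g^*$ annihilates these classes and all of $\widetilde H^*(N;\mathbb Z_2)$.*

*Proof.* Let $N'\to N$ be the finite covering which belongs to the kernel of $\pi_1(N)\to H_1(N;\mathbb Z_2)$. It annihilates $H^1(N;\mathbb Z_2)$, so $N'$ is orientable.

Let $BSG(n)$ classify oriented fibrations with fibre $S^k$. Since $k$ is odd, its homotopy groups are finite except for $\pi_n$, which has rank one. The classifying map $S^n\to BSG(n)$ of $S(TS^n)$ has infinite order, because its Euler number is 2. Its homotopy fibre is thus connected and has finite homotopy groups in degrees $\le n$. Let $T$ be the homotopy pullback of
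$$N'\longrightarrow BSG(n)\longleftarrow S^n,$$
where the left map classifies $S(TN')$. Then $H_n(T;\mathbb Q)\to H_n(N';\mathbb Q)$ is onto.

A class in $H^j(T;A)$ is annihilated by passing to a fibration over $T$ with fibre $K(A,j-1)$. If $j\ge2$ and $A$ is a $\mathbb Z_2$-vector space of any dimension, this fibre is connected and rationally acyclic. So after finitely many such steps all the required classes vanish on $T$, and the rational homology of $T$ is unchanged.

A nonzero multiple of any rational homology class is represented by a framed manifold. Choose a connected framed $K\to T$ of nonzero degree over $N'$, and let $g$ and $c$ be the resulting maps. Then (2) holds. Comparing Euler numbers gives $2\deg c=\chi(N')\deg(K\to N')\neq0$. ∎

The next result shows that for most targets a large deformation achieves no more than a small one, provided the map factors through a suitable model.

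**Proposition 3.2.** *Suppose $N$ is not a simply connected $\mathbb Z_2$-homology sphere. Then it has a model with the following property. If $M^{2k}$ is oriented, $h:M\to K$ is a map and $gh$ is loose, then $gh$ is loose by small deformation.*

*Proof.* Coefficients are in $\mathbb Z_2$ unless indicated. A deformation which removes the coincidences of $gh$ lifts to any covering through which $g$ factors. So we may replace $N$ by a finite connected covering. Let $\mu\in H^n(N)$ be the generator.

*Step 1. We may assume that $\mu=a\cup b$ for classes $a,b$ which Lemma 3.1 can annihilate.*

If $N$ is not a $\mathbb Z_2$-homology sphere, this follows from Poincaré duality. A nontrivial finite covering of a $\mathbb Z_2$-homology sphere has Euler number $>2$, so it is not such a sphere.

There remains the case that $\pi=\pi_1(N)$ is nontrivial and has no proper subgroup of finite index. Then $\pi$ is not virtually free. By Dunwoody's theorem [Du], a finitely generated group of cohomological dimension $\le1$ over a field is virtually free. Hence there are a $\mathbb Z_2[\pi]$-module $A$ and a class
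$$0\ne a\in H^2(\pi;A)\subset H^2(N;A).$$
We have $a\cap[N]\neq0$, and $H^{n-2}(N;A^*)$ is the dual vector space of $H_{n-2}(N;A)$. So $a\cup b=\mu$ for some $b\in H^{n-2}(N;A^*)$. Note that $n-2\geq2$.

Now choose a model such that $g^*$ annihilates $a$, $b$ and $\widetilde H^*(N)$. Put $\xi=g^*TN$.

*Step 2. The class $u$ pulls back to zero in $H^{2k}(F(g))$.*

Let $B$ be one of the three bundles 1.3 over $K$. Let $\Pi B$ be the space of all paths in its fibres which start at $0$, and let $LB$ be the subspace of loops. The end point map $\Pi B\to B$ is a fibration. So the part of $\Pi B$ over $\mathring D(\xi)$ is fibre homotopy equivalent to $LB\times_K\mathring D(\xi)$. Moreover $\Pi B\simeq K$, which has dimension $n<2k$. The coboundary, excision and the Thom isomorphism give
$$H^{2k}(\Pi B-LB)\cong H^{2k+1}(\Pi B,\Pi B-LB)\cong H^k(LB),$$
naturally with respect to the maps 1.3.

Since $u$ vanishes on $S(\xi)$, it corresponds to a class in $H^k(LS^\xi)$ which vanishes on the constant loops. The fibre $\Omega S^n$ of $LS^\xi$ is $(k-1)$-connected, so there is only one nonzero class of this kind. It is $\mathrm{ev}^*\Theta/[S^1]$, where $\Theta\in H^n(S^\xi)$ is the Thom class and $\mathrm{ev}:LS^\xi\times S^1\to S^\xi$ is evaluation.

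The pullback of $\Theta$ to $K\times N$ is the image of the diagonal class of $N$ under $(g\times\mathrm{id})^*$. By the choice of $g$ this is $1\times\mu$. Put $L=L(K\times N)$. It remains to show that the evaluation map $L\times S^1\to N$ annihilates $\mu$.

On $L\times\{1\}$ this map factors through $g$. So it annihilates $a$ and $b$ on $L\times J$ for each open arc $J$ containing $1$. Two such arcs cover $S^1$. Hence it annihilates $a\cup b=\mu$.

*Step 3.* If $gh$ is loose, then $h$ lifts to $F(g)$. By Step 2 the resulting section $s$ of $E(h^*\xi)$ has $s^*u=0$ mod 2. Now apply Lemma 1.6. ∎

## § 4. Surgery on the Kervaire plumbing

Let $X$ be a compact framed $2k$-manifold whose boundary is empty or a homotopy sphere. Write $\widehat X=X/\partial X$, and let $[X]\in\pi^S_{2k}(\widehat X)$ be the Pontryagin–Thom class. For a class $x\in H^k(\widehat X;\mathbb Z_2)$, viewed as a map of spaces, put
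$$\phi(x)=x_*[X]\in\pi^S_{2k}(K(\mathbb Z_2,k))\cong\mathbb Z_2 .$$
We recall the following from [B 1], [Br] and [W 2].

**(4.1)**

(a) $\phi(x+y)=\phi(x)+\phi(y)+\langle xy,[X]\rangle$. For closed $X$ the Arf invariant of $\phi$ is a framed bordism invariant.

(b) The map $\pi^S_{2k}(S^k)\to\pi^S_{2k}(K(\mathbb Z_2,k))$ is the mod 2 Hopf invariant.

(c) In any simply connected framed $2k$-manifold, an element of $\pi_k$ is represented by an embedded $S^k\times D^k$ admitting framed surgery if and only if its selfintersection number in $\mathbb Z_2$ vanishes. This number is a quadratic function, so it vanishes on even multiples. In $X$ as above it is the value of $\phi$ on the Poincaré dual class.

Our starting point is the following manifold, which is constructed in the appendix.

**Proposition 4.2.** *There is a closed connected oriented $2k$-manifold $M_0=P\cup W$, with $P\cap W=\partial P=\partial W$ a homotopy sphere, such that:*

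1. *$P$ is framed and $(k-1)$-connected, $H_k(P)$ has a basis $\alpha,\beta$ with $\alpha\cdot\beta=1$, and $\phi=1$ on all three nonzero elements of $H^k(\widehat P;\mathbb Z_2)$;*
2. *every map $W\to S^k$ is nullhomotopic on $\partial W$.*

*For $k\neq5$ the framing extends over $M_0$. For $k=3,7$ the manifold $W$ is a disc.*

Let $Y=S^k\cup_2e^n$, with its stable cofibre sequence
$$S^k\xrightarrow{\,i\,}Y\xrightarrow{\,p\,}S^n\xrightarrow{\,2\,}S^n .$$
Fix a model $(K,g,c)$ and a closed disc $D\subset K$. We may assume that $c$ maps $K_0=K-\mathring D$ to the base point. Let $Z$ be the homotopy pullback of
$$K\xrightarrow{\,c\,}QS^n\xleftarrow{\,Qp\,}QY .$$
A map $X\to Z$ yields a map $h:X\to K$ and a *stable* map $a:X\to Y$ with $pa=ch$. Thus $2ch$ is stably nullhomotopic. By 1.5, for a closed manifold $X$,
$$\omega(gh)=0 .\tag{4.3}$$

The fibration $Z\to K$ has fibre $QS^k$, and it has an obvious section $s_0$ over $K_0$. The restriction of $s_0$ to $\partial D$ represents the even integer
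$$e=\pm2\deg c\ne0\quad\text{in}\quad\pi_k(Z|D)\cong\mathbb Z .$$

Stably $\widehat P$ splits as $S^k\vee S^k\vee S^{2k}$, the last summand being $[P]$. So there is a stable map $t:\widehat P\to S^k$ which has degree one on $\alpha$ and satisfies $t_*[P]=0$. Regard $t$ as a map into the fibre of $Z$ over a point of $\partial D$. We now modify $P\to Z$ by a framed bordism, keeping it constant on $\partial P$.

**First modification.** By 4.1(c), represent $e\alpha$ by an embedding $\partial D\times D^k\subset\mathring P$ which admits framed surgery. In place of the usual handle $D\times D^k$, attach $K_0\times D^k$:
$$C_1=P\times I\ \cup_{\partial D\times D^k}\ K_0\times D^k .$$
Since $K$ is framed, the framing extends over $K_0\times D^k$ just as it does over $D\times D^k$. On $\partial D\times D^k$ the maps $t$ and $s_0\circ\mathrm{pr}_1$ are homotopic in $Z|D$, since both have degree $e$. So $t$ extends to a map $C_1\to Z$ which sends $P\times I$ into $Z|D$ and equals $s_0\circ\mathrm{pr}_1$ on $K_0\times D^k$. The new end of $C_1$ is
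$$R_1=P^-\cup(K_0\times S^{k-1}),\qquad P^-=P-\partial D\times\mathring D^k .$$

**Second modification.** Its purpose is to remove the classes of $H_k(K_0)$ from $R_1$.

Attach disjoint arcs to $D$ in $K$ which represent generators $\gamma_1,\dots,\gamma_r$ of $\pi_1(K)$. Let $\Gamma$ be an open regular neighbourhood of $D$ and these arcs. Put $\Gamma_0=\Gamma\cap K_0$ and
$$U=P^-\cup(\Gamma_0\times S^{k-1})\subset R_1 .$$

Represent $\beta$ by an embedded sphere which meets $\partial D\times0$ transversely, in points $p_j$. Their signs add up to $\pm e$. Since $k$ is odd, this sphere has a nowhere zero normal field. So it has $2r$ disjoint parallel copies $\beta_i^\pm$, $1\le i\le r$. We may assume that $\beta_i^\pm$ meets $\partial D\times D^k$ in discs $p_{ij}^\pm\times D^k$, with $p^\pm_{ij}$ close to $p_j$.

Join $p_{ij}^+$ to $p_{ij}^-$ by an arc $\lambda_{ij}$ in $\Gamma_0$ which runs once along $\gamma_i$. Choose all these arcs disjoint. Then
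$$\Sigma_i=\big((\beta_i^+\cup\beta_i^-)\cap P^-\big)\ \cup\ \bigcup_j\lambda_{ij}\times S^{k-1},\qquad 1\le i\le r,$$
are disjoint closed connected submanifolds of $U$. We orient $\Sigma_i$ like $\beta_i^+-\beta_i^-$.

Each $\Sigma_i$ consists of two spheres joined by tubes. Its fundamental group is freely generated by loops which go out through one tube and return through another. These loops are nullhomotopic in $U$, because $P^-$ is simply connected and all the tubes follow $\gamma_i$.

Since $k\geq3$, general position lets us attach embedded 2-discs in $U$ to $\Sigma_i$ along free generators, keeping the resulting complexes disjoint. These complexes are simply connected and have reduced homology only in degrees $k-1$ and $k$. So $[\Sigma_i]$ is spherical in them. Apply 4.1(c) in disjoint regular neighbourhoods. We obtain disjoint embedded spheres $\sigma_i\subset U$ which admit framed surgery and satisfy
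$$[\sigma_i]=2[\Sigma_i]\in H_k(U).$$

In $P\times I\cup\Gamma_0\times D^k$ the tubes can be filled in, so there $[\Sigma_i]=\beta-\beta=0$. This part of $C_1$ maps into $Z|\Gamma\simeq\Gamma\times QS^k$. As $\Gamma$ is equivalent to a wedge of circles, the Hurewicz map of $Z|\Gamma$ is injective in degree $k$. Hence $\sigma_i$ is nullhomotopic in $Z$.

Attach $(k+1)$-handles to $C_1$ along the $\sigma_i$. We get a framed bordism $C$, relative to $\partial P$, from $P$ to a connected manifold $R$, together with a map $C\to Z$.

**Lemma 4.4.** *Every class in $H_k(R;\mathbb Z)$ is homologous in $C$ to a multiple of $\alpha$.*

*Proof.* The manifold $R$ arises from the complement of tubular neighbourhoods of the $\sigma_i$ in $R_1$ by attaching cells of dimensions $k+1$ and $2k$. So the given class is homologous in $C$ to some $z\in H_k(R_1)$ with $z\cdot\sigma_i=0$ for all $i$. Thus $z\cdot\Sigma_i=0$.

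The map $H_j(K_0)\to H_j(K_0,\partial D)$ is bijective for $j=1,k$. The exact sequence of $(R_1,P^-)$ therefore gives
$$z=z_0+z_1\times\mathrm{pt}+z_2\times[S^{k-1}],$$
with $z_0\in H_k(P^-)$, $z_1\in H_k(K_0)$ and $z_2\in H_1(K_0)$.

We have $z_0\cdot\Sigma_i=z_0\cdot(\beta-\beta)=0$. The last summand also has zero intersection with $\Sigma_i$, since $z_2$ can be moved off the arcs. It follows that
$$0=z\cdot\Sigma_i=\pm e\,(z_1\cdot\gamma_i)$$
for all $i$. Since $H_k(K_0)\cong\operatorname{Hom}(H_1(K),\mathbb Z)$, we get $z_1=0$.

The cycle $z_2\times S^{k-1}$ bounds in $C$. In $P$ the class $z_0$ has zero intersection with $e\alpha$, so it is a multiple of $\alpha$. ∎

Let $h:\widehat R\to K$ and the stable map $a:\widehat R\to Y$ be given by the map to $Z$. We arrive at the key property of $R$.

**Theorem 4.5.** *Let $a':\widehat R\to Y$ be a map of spaces. Suppose that stably $a'=a+iy$ for a stable map $y:\widehat R\to S^k$. Then $y_*[R]\in\pi_k^S$ has odd Hopf invariant.*

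*Proof.* Let $\iota$ denote the generator of $H^k(Y;\mathbb Z_2)$, and also its restriction to $S^k$. We compute $\phi(x)$ in two ways, where
$$x=a'^*\iota=a^*\iota+y^*\iota .$$

Put $\widehat C=C/(\partial P\times I)$. The classes $[P]$ and $[R]$ have the same image in $\pi^S_{2k}(\widehat C)$. The stable map $a$ extends over $\widehat C$ and equals $it$ on $\widehat P$. Hence $a_*[R]=i_*t_*[P]=0$. Since $a'$ is a map of spaces,
$$\phi(x)=\iota_*a'_*[R]=\iota_*\,y_*[R].$$
By 4.1(b) this is the Hopf invariant of $y_*[R]$ mod 2.

On the other hand, $a^*\iota$ extends over $\widehat C$ to a class with value 1 on $\alpha$. The class $y^*\iota$ is the reduction of an integral class, whose Poincaré dual is homologous in $C$ to a multiple of $\alpha$ by Lemma 4.4. Such a homology defines an element of
$$H_{k+1}(C,P\sqcup R)\cong H^k(\widehat C).$$
So $y^*\iota$ extends over $\widehat C$ to a class whose restriction to $P$ is dual to a multiple of $\alpha$. Since $\alpha\cdot\alpha=0$, this class has value 0 on $\alpha$.

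Thus $x$ extends over $\widehat C$ to a class which is nonzero on $\widehat P$. By 4.2(1), $\phi(x)=1$. ∎

## § 5. The counterexamples

Let $M_1=R\cup W$, and extend the map to $Z$ by the constant map on $W$. Then $M_1$ is a closed connected oriented manifold of dimension $2n-2$, framed if $n\neq6$. It comes with a map $h:M_1\to K$.

We use the standard cell structure $S(TS^n)=Y\cup e^{2k+1}$, in which the projection to $S^n$ restricts to $p$ on $Y$.

**Theorem 5.1.** *Let $n\neq4,8$. Then $f=gh:M_1\to N$ is orientation true and $\omega(f)=0$, but $f$ is not loose by small deformation. If $N$ is not a simply connected $\mathbb Z_2$-homology sphere and the model is chosen as in 3.2, then $f$ is not loose.*

*Proof.* Both $M_1$ and $f^*TN$ are orientable, and $\omega(f)=0$ by 4.3.

Suppose that $S(f^*TN)$ has a section. Then $ch$ lifts to $S(TS^n)$. On $W$ the lift takes values in one fibre $S^k$. By 4.2(2) its restriction to $R$ can be deformed, through lifts, until it is constant on $\partial R$.

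Cellular approximation now gives a map $a':\widehat R\to Y$ with $pa'\simeq ch$. Stably $p(a'-a)=0$, so $a'=a+iy$ for some $y$. By Theorem 4.5, $\pi^S_k$ contains an element of odd Hopf invariant. This contradicts 1.2.

The last claim follows from Proposition 3.2. ∎

For the next dimension we need one more property of $M_1$.

**Lemma 5.2.** *Twice the class of $M_1\to Z$ vanishes in oriented bordism. If $k=3$ or $7$, the same holds in framed bordism.*

*Proof.* By $C\cup(W\times I)$, this class comes from $M_0\to\widehat P\xrightarrow{t}QS^k$. The sphere $S^k$ is a stable retract of $QS^k$. By 1.1, in either bordism theory,
$$\Omega_{2k}(QS^k)\cong\Omega_{2k}\oplus\Omega_k\oplus\mathbb Z_2 .$$
Oriented bordism groups in degrees not divisible by 4 are annihilated by 2 [W 1]. In the framed case the middle component is $t_*[P]=0$, and $2\pi^S_{2k}=0$ by 1.2. ∎

Choose a connected nullbordism of $M_1\sqcup M_1$ over $Z$, oriented in general and framed if $k=3,7$. Identify its two boundary components. The result is a closed $(2n-1)$-manifold $M_2\supset M_1$ with a map to $Z$. We keep the letters $h$ and $a$ for the extended maps. By construction,
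$$2[M_1]=0\ \text{ in }H_{2k}(M_2;\mathbb Z),\quad\text{and also in }\pi^S_{2k}(M_2)\text{ if }k=3,7.\tag{5.3}$$

**Theorem 5.4.** *For every even $n\geq4$, the map $f=gh:M_2\to N$ has $\omega(f)=0$ but is not loose.*

*Proof.* Again $\omega(f)=0$ by 4.3. Suppose that $f$ is loose. Then $E(f^*TN)$ has a section by 1.4, so $ch$ has a lift $\ell:M_2\to E(TS^n)$.

The integer $\langle\ell^*u,[M_1]\rangle$ vanishes by 5.3. By Lemma 1.6, $\ell|M_1$ can be deformed into $S(TS^n)$. For $n\ne4,8$ this contradicts Theorem 5.1.

Let $n=4$ or $8$, so that $M_1\simeq\widehat R$. Then $\ell|M_1$ is homotopic to a map $a':M_1\to Y\subset E(TS^n)$.

Let $q:E(TS^n)\to S^n$ be the projection. The fibration $E(q^*TS^n)$ has a tautological section, so $2q$ is stably trivial by 1.5. Hence there is a stable map $\rho:E(TS^n)\to Y$ with $p\rho=q$. Its restriction to $Y$ satisfies $p\circ\rho|Y=p$. It therefore induces the identity on $\widetilde H^*(Y;\mathbb Z)$ and is an equivalence. After composing $\rho$ with the inverse of this equivalence, we may assume $\rho|Y=\mathrm{id}$.

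Now $p\rho\ell=ch=pa$. So $\rho\ell=a+iy$ for a stable map $y:M_2\to S^k$. On $M_1$ this reads $a'=a+iy$. By Theorem 4.5, $y_*[M_1]$ has odd Hopf invariant. By 5.3 it has order at most 2. This contradicts 1.2. ∎

**End of the proof of the range theorem.** Let $f:M\to N$ be a counterexample, to looseness or to looseness by small deformation. Let $\pi:M'\to M$ be a fibre bundle with closed connected fibre and with a section. Then $f\pi$ is a counterexample of the same kind. Indeed, $\omega(f\pi)=0$ by 1.5, and any deformation of $f\pi$ restricts along the section to one of $f$. Products with tori therefore carry each counterexample to all higher dimensions.

Thus Theorem 5.1 shows that the bounds in the last row are sharp, for both kinds of looseness. Theorem 5.4 shows that the bound $2n-2$ in the first two rows is sharp.

Finally, let $\lambda$ be the orientation line bundle of $M_2$. The circle bundle $S(\lambda\oplus\mathbb R)\to M_2$ has a section and an orientable total space. Since $g^*TN$ is orientable, it gives an orientation true counterexample of dimension $2n$. ∎

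Corollary 1 follows by taking $N=\mathbb CP^{n/2}$ for the negative assertions. Corollary 2 follows from Theorem 5.1 and Proposition 2.2 with $N=S^n$.

## Appendix

We prove Proposition 4.2.

**Case 1: $k=3,7$.** Take $S^k\times S^k$ with a framing of Kervaire invariant one, and let $W$ be a disc.

**Case 2: $k=5$.** Multiply the normal map $T^2\to S^2$ of Kervaire invariant one by $\mathbb HP^2$. By the product formula ([B 2], III.5), the resulting normal map to $\mathbb HP^2\times S^2$ again has surgery obstruction one.

Surgery turns it into a 5-connected normal map $M_0\to\mathbb HP^2\times S^2$ whose kernel has rank two and Arf invariant one. The kernel is carried by a plumbing $P\subset M_0$ of two tangent disc bundles of $S^5$, and $P$ satisfies (1). Put $W=M_0-\mathring P$. The normal map is nullhomotopic on $P$ and induces a homotopy equivalence $\widehat W\simeq\mathbb HP^2\times S^2$.

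So $W$ is equivalent to a complex with one cell in each of the dimensions $0,2,4,6,8$, and $Sq^2$ vanishes on $H^*(\widehat W;\mathbb Z_2)$. Consequently $W/W^{(4)}\simeq S^6\vee S^8$. The map $S^9\simeq\partial W\to S^6\vee S^8$ has trivial component in $\pi_9(S^8)$, again because $Sq^2=0$.

Any map $W\to S^5$ factors, up to homotopy, through $W/W^{(4)}$. Its restriction to $\partial W$ therefore lies in $\pi_6(S^5)\circ\pi_9(S^6)$. This is zero, since $\eta_5\nu_6=0$ ([T], (5.9)).

**Case 3: $k\ge9$.** Cohomology has $\mathbb Z_2$ coefficients. Put $G=K(\mathbb Z_2,k-2)$. Recall that Steenrod squares of positive degree into the top degree of a closed framed manifold vanish.

*Step 1. There is a closed framed $X_0^{2k}$ with classes $z,z'\in H^{k-2}(X_0)$ such that $Sq^2z\cdot Sq^2z'\neq0$.*

The map $\Sigma^\infty G\to\Sigma^{k-2}H\mathbb Z_2$ is $(2k-4)$-connected. Since $2k<3k-6$, it induces $\pi^S_{2k}(G\wedge G)\cong H_{k+2}(G;\mathbb Z_2)$. So every element of the latter group has the form $z'_*(z\cap[X_0])$ for a connected framed manifold $X_0$ and a map $(z,z'):X_0\to G\times G$.

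The operation $Sq^2Sq^2=Sq^3Sq^1$ is nonzero on the fundamental class of $G$. We can thus arrange $z\cdot Sq^2Sq^2z'\ne0$. Now
$$0=Sq^2(z\cdot Sq^2z')=Sq^2z\cdot Sq^2z'+Sq^1z\cdot Sq^3z'+z\cdot Sq^2Sq^2z'.$$
The middle term is $Sq^1(z\cdot Sq^3z')=0$, and the claim follows.

*Step 2. Construction of $M_0$.*

The framed manifold $X=X_0\sqcup X_0$ has Kervaire invariant zero. The image of $Sq^2$ in $H^k(X)$ contains a nondegenerate four-dimensional subspace of Arf invariant zero. Such a space is the orthogonal sum of two planes of Arf invariant one. So there are $z_1,z_2\in H^{k-2}(X)$ such that $b_1=Sq^2z_1$ and $b_2=Sq^2z_2$ span a nondegenerate plane $V$ of Arf invariant one.

These properties are preserved by framed bordism over $G\times G$. By surgery below the middle dimension we may assume that $(z_1,z_2):X\to G\times G$ is $k$-connected.

We have $H_{k-1}(G;\mathbb Z)=0$, and $H_k(G;\mathbb Z)\cong\mathbb Z_2$ is detected by $Sq^2$ of the fundamental class. Hence $H_k(X;\mathbb Z)$ is free and reduces onto $H_k(X;\mathbb Z_2)$. By the relative Hurewicz theorem, every integral class on which $b_1$ and $b_2$ vanish is spherical.

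Identify homology and cohomology by Poincaré duality. The complement $V^\perp$ has Arf invariant one. So it has a symplectic basis $\alpha_1,\beta_1,\dots,\alpha_l,\beta_l$ with $\phi(\alpha_1)=\phi(\beta_1)=1$ and $\phi(\alpha_j)=0$ for $j\ge2$. Lift this basis, together with $b_1,b_2$, to an integral symplectic basis.

The classes $\alpha_j,\beta_j$ are spherical. By the Whitney trick they are represented by embedded spheres which are disjoint except for one point of $\alpha_j\cap\beta_j$ for each $j$. Let $M_0$ be the result of framed surgery on $\alpha_2,\dots,\alpha_l$. Let $P$ be a regular neighbourhood of $\alpha_1\cup\beta_1$, and put $W=M_0-\mathring P$. Then (1) holds. The classes $z_1,z_2$ survive, and $H^k(\widehat W)=V\subset H^k(M_0)$.

*Step 3. Proof of (2).*

Let $y:W\to S^k$ be a map, and put $x=y^*\iota\in H^k(W)\cong H^k(\widehat W)$. Then $Sq^1x=Sq^2x=0$ in $W$, hence in $\widehat W$ and in $M_0$. So $x\cdot b_j=Sq^2(x\cdot z_j)=0$ for $j=1,2$. Since $V$ is nondegenerate, $x=0$.

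Because $W$ is framed, the inclusion $\partial W\subset W$ is stably nullhomotopic. By 1.1, $y|\partial W$ is $0$ or $w$. Suppose that it is $w$. Then $y$ extends to a map
$$\widehat W\simeq W\cup\operatorname{cone}(\partial W)\longrightarrow J=S^k\cup_we^{2k}$$
of degree one on the top cell.

The folding map $S^k\vee S^k\to S^k$ also extends to a map $S^k\times S^k\to J$ of degree one on the top cell. Give $S^k\times S^k$ its standard framing. The images of $[W]$ and $[S^k\times S^k]$ in $\pi^S_{2k}(J)$ then differ by an element of $\pi^S_{2k}(S^k)$. By 1.2 and 4.1(b) they have the same image in $\pi^S_{2k}(K(\mathbb Z_2,k))$. By 4.1(a) this gives
$$\phi(x)=\phi(\iota\times1+1\times\iota)=1,$$
which is impossible since $x=0$. Hence $y|\partial W$ is nullhomotopic. ∎
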